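\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\K{\mathbb K}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cW{\mathcal W}
\newcommand\bx{\boldsymbol x}
\newcommand\bv{\boldsymbol v}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{On irrational values of the Green function of $\mathbb Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dimension $\delta(d)$ of the $\Q$-vector space spanned by the values of the Green function of $\Z^d$ at the vertices of the unit cube. Using a determinant that involves several lattices at once, we show that
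\[
\delta(d)>\frac{d^{1/3}}{(\log d)^2}
\]
for all $d$ outside a set of density zero. We also show that the Green function takes an irrational value for all but $O((\log D)^5)$ of the dimensions $3\le d\le D$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a theorem of P\'olya \cite{Po21}, simple random walk on $\Z^d$ is transient when $d\ge3$. The expected number of visits to $\bx\in\Z^d$ by a walk started at the origin is then finite, and is given \cite{Mo56} by
\begin{equation}
G_d(\bx)=d\int_0^\infty e^{-dt}I_{x_1}(t)\dotsb I_{x_d}(t)\,\d t,
\label{green}
\end{equation}
where $I_n$ is the modified Bessel function. This is the Green function of the lattice. If every edge is a unit resistor, the effective resistance between $\boldsymbol 0$ and $\bx$ is $(G_d(\boldsymbol 0)-G_d(\bx))/d$.

In small dimensions a few constants suffice to express all these numbers. The resistances of the planar grid lie in $\Q+\Q\pi^{-1}$; see \cite{MW40}. Watson \cite{Wa39} evaluated $w=G_3(\boldsymbol 0)$ in terms of a period of an elliptic curve with complex multiplication, and every $G_3(\bx)$ is a rational combination of $1$, $w$ and $1/(\pi^2w)$; see \cite{GB00}. These three numbers are linearly independent by a theorem of Chudnovsky \cite{Ch84}. For $d=4$ four constants suffice, two of them being $1$ and $\pi^{-2}$; see \cite{LW95}. Further history and evaluations can be found in \cite{Ga26,GNP24,Zc11}.

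Does the number of constants needed really grow with $d$? Put $\bv_i=(1,\dots,1,0,\dots,0)$, with $i$ ones, and
\[
V_d=\Q\,G_d(\bv_0)+\Q\,G_d(\bv_1)+\dots+\Q\,G_d(\bv_d),
\qquad \delta(d)=\dim_\Q V_d.
\]
The space $V_d$ contains $1=G_d(\bv_0)-G_d(\bv_1)$. We will see that $\delta(d)\le d$, and that $\pi^{-d/2}\in V_d$ when $d$ is even, so that $\delta(d)\ge2$ in that case. We are not aware of any better lower bound for $d\ge4$. For odd $d\ge5$ we know of no earlier proof that any value of $G_d$ is irrational.

\begin{theorem}
\label{th:main}
There is an absolute constant $C$ such that, for all $D\ge3$ and $\Delta\ge1$,
\[
\#\{d\in[D,2D]:\delta(d)\le\Delta\}\le C\Delta^3(\log D)^4.
\]
In particular, $\delta(d)>d^{1/3}/(\log d)^2$ for all $d$ outside a set of density zero, and the number of dimensions $3\le d\le D$ in which $G_d$ takes only rational values is $O((\log D)^5)$.
\end{theorem}

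Thus formulae with a bounded number of constants, like those for $d=3$ and $d=4$, can exist for at most $O((\log D)^5)$ of the dimensions up to $D$. The same holds for the resistances between the vertices of the unit cube, since they span a space of dimension at least $\delta(d)-1$. The theorem does not single out a dimension, and it says nothing about the individual number $G_d(\boldsymbol 0)$.

The model for results of this kind is the theorem of Ball and Rivoal \cite{BR01} on odd zeta values, which was strengthened by Fischler \cite{Fi26}; Li \cite{Li26} treats Hurwitz zeta values. Determinants of moments were proposed as a tool for irrationality proofs by Zudilin \cite{Zu17} and Brown \cite{Br26}, and they underlie the recent papers \cite{Fa26,FLSZ26,La26}. Results towards Grothendieck's period conjecture have also been announced very recently \cite{OA26}. We make no use of them. A statement of that type turns a question about periods into one about the size of a motive, and we know of no earlier lower bound, growing with $d$, for the motives that are relevant here.

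Our starting point is to split the $d$ Bessel factors in \eqref{green} into groups of sizes $a$ and $b$, and to regard the integral as a bilinear form in the two groups. For a single $d$ we are unable to make the resulting determinants small enough to beat their denominators. We therefore fix $a$, let $b$ run over a set of much smaller integers, and stack the matrices for the dimensions $d=a+b$ on top of one another. The analytic gain grows as the square of the number of dimensions used. The bound for the denominators does not grow with it, because the large denominators occur in pieces of low rank which all the dimensions share.

Sections \ref{sec:bessel}--\ref{sec:cube} describe the integrals in one dimension. The matrix is introduced in Section~\ref{sec:matrix}, and the next three sections deal with its rank, its denominators and its size. The theorem is proved in Section~\ref{sec:proof}. Throughout, $C$ denotes a positive absolute constant that may change from line to line.

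\section{The associated Bessel integrals}
\label{sec:bessel}

Let $A=\Q[t][X,Y]$, and let $A_n\subset A$ consist of the polynomials that are homogeneous of degree $n$ in $X,Y$. It is a free $\Q[t]$-module, and we call the elements $X^{n-i}Y^i$ of its basis \emph{monomials}. For $F\in A$ we write $F(t)$ for the entire function obtained by substituting
\[
X(t)=e^{-t}I_0(t),\qquad Y(t)=e^{-t}I_1(t).
\]
Differentiation of these functions corresponds to the derivation
\[
\partial t=1,\qquad \partial X=Y-X,\qquad \partial Y=X-Y-\frac Yt
\]
of $A[t^{-1}]$. The operator $\theta=t\partial$ preserves $A_n$ and raises the degree in $t$ by at most~$1$. From
\begin{equation}
e^{-t}I_\nu(t)=\frac1\pi\int_0^\pi e^{-t(1-\cos\varphi)}\cos\nu\varphi\,\d\varphi
\qquad(\nu=0,1)
\label{poisson}
\end{equation}
we see that
\begin{equation}
|X(t)|,|Y(t)|\le1\quad\text{if }\Re t\ge0,
\qquad
|X(t)|,|Y(t)|\le e^{2|t|}\quad\text{for all }t\in\mathbb C.
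\label{XYbound}
\end{equation}

By \eqref{green}, the space $V_d$ is spanned by the integrals over $(0,\infty)$ of the $d+1$ monomials in $A_d$. Integrating
\[
\partial\bigl(t(X+Y)^d\bigr)=(X+Y)^{d-1}\bigl(X-(d-1)Y\bigr)
\]
gives a linear relation among them, so $\delta(d)\le d$. For $d=3$ this is the familiar identity $G_3(\bv_0)=3G_3(\bv_2)+2G_3(\bv_3)$.

We need one fact from differential Galois theory: the Bessel equation of order $0$, and hence the modified one, has Galois group $\operatorname{SL}_2(\mathbb C)$ over $\mathbb C(t)$; see \cite{Ko68}. The differential module $A_n\otimes\mathbb C(t)$ is the $n$-th symmetric power of that equation, twisted by $e^{-nt}$, so it is simple. Consequently:

\smallskip\noindent
\textbf{(S)} \emph{For $n\ge1$, the differential module $A_n\otimes\Q(t)$ and its dual are simple, and their endomorphisms are the multiplications by rational numbers.}

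\section{Behaviour at infinity}
\label{sec:infty}

For $\nu=0,1$ consider the formal series
\[
u_\nu(t)=\sum_{n\ge0}\binom{\nu-\frac12}{n}\binom{-\nu-\frac12}{n}\frac{n!}{(2t)^n},
\qquad \bar u_\nu(t)=u_\nu(-t).
\]
They appear in Hankel's expansions \cite[\S10.40]{DLMF}
\[
I_\nu(t)\sim(2\pi t)^{-1/2}e^tu_\nu(t),
\qquad
K_\nu(t)\sim(2t/\pi)^{-1/2}e^{-t}\bar u_\nu(t).
\]
For $x\in\frac12\Z$ we have $4^n\binom xn\in\Z$ and $|\binom xn|\le2^{|x|+n}$. Moreover, the product of the two binomial coefficients in $u_\nu$ is at most $n+1$ in absolute value. This gives the following description.

\smallskip\noindent
\textbf{(U)} \emph{In a product of $r$ series taken from $u_0,u_1,\bar u_0,\bar u_1$, the coefficient of $t^{-n}$ is a sum of at most $(n+1)^r$ terms $w\,n_1!\dotsb n_r!$, where $n_1+\dots+n_r=n$, $32^nw\in\Z$ and $|w|\le1$.}

\smallskip
We also need a bound for the remainders. If $M=X^{r-i}Y^i$ with $r\ge1$, and $u_0^{r-i}u_1^i=\sum_nc_nt^{-n}$, then
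\begin{equation}
\biggl|(2\pi t)^{r/2}M(t)-\sum_{n<N}c_nt^{-n}\biggr|\le\bigl(C(N+1)\bigr)^r\,\frac{N!}{t^N}
\qquad\text{for }t>0,\ N\ge0.
\label{remainder}
\end{equation}
For $r=1$, put $v=1-\cos\varphi$ in \eqref{poisson}. This gives
\[
e^{-t}I_\nu(t)=\frac1{\pi\sqrt2}\int_0^\infty e^{-tv}v^{-1/2}h(v)\,\d v,
\]
where $h(v)=(1-v)^\nu(1-v/2)^{-1/2}$ for $v<2$ and $h(v)=0$ otherwise. The $n$-th Taylor coefficient of $h$ is at most $3\cdot2^{-n}$ in absolute value. So the error after $N$ terms is at most $6v^N$ for $v\le1$, and at most $6v^N+|h(v)|$ for $v>1$. The left-hand side of \eqref{remainder} is therefore at most $C\Gamma(N+\frac12)t^{-N}+Ct^{1/2}e^{-t}$, and it remains to use $t^{N+1/2}e^{-t}\le\sqrt{N!\,(N+1)!}$. The general case follows by induction on $r$. Indeed, if $\rho_N$ denotes the remainder after $N$ terms and $g\sim\sum g_nt^{-n}$, then
\[
\rho_N(fg)=\rho_N(g)\rho_0(f)+\sum_{n<N}g_nt^{-n}\rho_{N-n}(f),
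\]
and we apply this with $g$ a single factor, for which $|g_n|\le n!$.

The two Hankel expansions diagonalise $\partial$. The Wronskian relation $I_0K_1+I_1K_0=1/t$ gives $u_0\bar u_1+u_1\bar u_0=2$. Hence the elements
\[
\xi=\tfrac12(\bar u_1X+\bar u_0Y),\qquad \eta=\tfrac12(u_1X-u_0Y)
\]
of $\Q[[t^{-1}]][X,Y]$ satisfy
\begin{equation}
X=u_0\xi+\bar u_0\eta,\qquad Y=u_1\xi-\bar u_1\eta.
\label{XYxi}
\end{equation}
The differential system for $(X,Y)$ has the formal solutions $t^{-1/2}(u_0,u_1)$ and $t^{-1/2}e^{-2t}(\bar u_0,-\bar u_1)$. On these, $(\xi,\eta)$ takes the values $(t^{-1/2},0)$ and $(0,t^{-1/2}e^{-2t})$. Therefore
\begin{equation}
\theta\xi=-\tfrac12\,\xi,\qquad \theta\eta=-\bigl(2t+\tfrac12\bigr)\eta.
\label{diag}
\end{equation}

Let $\K=\Q((t^{-1/2}))$. For an element of $\K$, we write $\deg$ for the largest exponent of $t$ that occurs and $\res$ for the coefficient of $t^{-1}$. The first formal solution defines a homomorphism of $\Q((t^{-1}))$-algebras
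\[
\sigma\colon\Q((t^{-1}))[X,Y]\to\K,\qquad \sigma(\xi)=t^{-1/2},\quad\sigma(\eta)=0,
\]
which commutes with $\theta$. For $F\in A_d$ the asymptotic expansion of $F(t)$ as $t\to+\infty$ is $(2\pi)^{-d/2}\sigma(F)$.

We can now define the finite part $\Lambda_d(F)$ of the integral of $F\in A_d$ by
\[
\int_0^TF(t)\,\d t=\sum_{\alpha>0}c_\alpha T^\alpha+c_0\log T+\Lambda_d(F)+o(1)
\quad\text{as }T\to\infty,
\]
where the sum is finite. It is the usual integral when that converges. Since $(\theta+1)F=\partial(tF)$, the functional $\lambda=\Lambda_d$ satisfies
\begin{equation}
\lambda\bigl((\theta+1)F\bigr)=c\,\res\sigma(F)\qquad\text{for all }F\in A_d,
\label{stokes}
\end{equation}
with $c=(2\pi)^{-d/2}$ if $d$ is even. If $d$ is odd then $\res\sigma(F)=0$, and we always take $c=0$.

\section{Descent to the unit cube}
\label{sec:cube}

Fix $d\ge3$, and let $\lambda\colon A_d\to\R$ be any $\Q$-linear map satisfying \eqref{stokes} with some constant $c$. For $H\in\Q((t^{-1}))[X,Y]$, let $H_{\ge k}$ be the sum of the terms of $H$ in which the exponent of $t$ is at least $k$. For $0\le l\le d$ write
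\[
Z_l=\xi^{d-l}\eta^l=\sum_{n\ge0}Z_{l,n}t^{-n},\qquad Z_{l,n}\in\Q[X,Y],
\]
and put
\[
m_l(j)=\lambda\bigl((t^jZ_l)_{\ge0}\bigr),\qquad z_l(j)=\lambda(EZ_{l,j}),
\quad\text{where }E=(Y-X)\Bigl(\frac{\partial}{\partial X}-\frac{\partial}{\partial Y}\Bigr).
\]
By \eqref{XYxi}, every $F\in A_d$ can be written as $\sum_{l,j}F_{l,j}t^jZ_l$ with $F_{l,j}\in\Q$ and $j$ bounded above. Since $F=F_{\ge0}$, we get
\begin{equation}
\lambda(F)=\sum_{l=0}^d\sum_{j\ge0}F_{l,j}\,m_l(j).
\label{expand}
\end{equation}

The numbers $m_l(j)$ satisfy a first order recursion. Take $H=t^jZ_l$ with $j\ge0$. The part of $\partial$ that preserves the exponent of $t$ is $E$, and the rest of $\partial$ lowers it by $1$. Hence
\[
\partial(H_{\ge1})=(\partial H)_{\ge0}-EZ_{l,j},
\qquad
\partial H=\bigl(j-\tfrac d2\bigr)t^{j-1}Z_l-2l\,t^jZ_l,
\]
where the second formula comes from \eqref{diag}. The series $\sigma(H_{\ge1})$ and $\sigma(H)$ have the same constant term. It is $1$ if $(l,j)=(0,\frac d2)$ and $0$ otherwise. Applying \eqref{stokes} to $F=t^{-1}H_{\ge1}$ we obtain
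\begin{equation}
\bigl(j-\tfrac d2\bigr)m_l(j-1)-2l\,m_l(j)-z_l(j)=
\begin{cases}
c&\text{if }(l,j)=(0,\frac d2),\\
0&\text{otherwise},
\end{cases}
\label{rec}
\end{equation}
with $m_l(-1)=0$. Solving this gives
\begin{align}
m_l(j)&=-\sum_{k=0}^j\binom{j-\frac d2}{j-k}\frac{(j-k)!\,z_l(k)}{(2l)^{j-k+1}}
&&\text{for }l\ge1,
\label{ml}\\
m_0(j)&=\frac{z_0(j+1)}{j+1-\frac d2}
&&\text{for }j\ne\tfrac d2-1.
\label{m0}
\end{align}

Now take $\lambda=\Lambda_d$. All the $z_l(j)$ lie in $V_d$, because $EZ_{l,j}$ does not involve $t$. At most one of the $m_l(j)$ is not covered by \eqref{ml} and \eqref{m0}. So \eqref{expand} shows that the $\Q$-vector space $U_d=\Lambda_d(A_d)$ satisfies
\begin{equation}
V_d\subset U_d,\qquad\dim_\Q U_d\le\delta(d)+1.
\label{Ud}
\end{equation}

\begin{remark}
\label{rem:pi}
For even $d$, the exceptional case of \eqref{rec} reads $(2\pi)^{-d/2}=-z_0(d/2)\in V_d$. When $d=4$ one finds $EZ_{0,2}=-\frac3{32}(X^2-Y^2)^2$, so that
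\[
G_4(\bv_0)-2G_4(\bv_2)+G_4(\bv_4)=\frac{32}{3\pi^2}.
\]
\end{remark}

\section{A matrix built from several dimensions}
\label{sec:matrix}

From now on we fix integers $a\ge3$ and $1\le\beta\le a$, and a non-empty set $\cB\subset\{1,\dots,\beta\}$. Our aim is to prove that, for an absolute constant $C_0\ge1$,
\begin{equation}
\sum_{b\in\cB}\bigl(\delta(a+b)+1\bigr)(b+1)\le a
\quad\Longrightarrow\quad
\sum_{b\in\cB}(b+1)\le C_0\sqrt{a\beta}\,\log a.
\label{key}
\end{equation}
We assume the inequality on the left.

First we replace each $\Lambda_d$ by its rational components. Let $b\in\cB$ and $d=a+b$. The maps $\phi\circ\Lambda_d$, where $\phi\colon U_d\to\Q$ is linear, form a $\Q$-vector space isomorphic to the dual of $U_d$. By Remark~\ref{rem:pi} each of them satisfies \eqref{stokes}, with a rational $c$ depending linearly on $\phi$. Call such a map $\lambda$ \emph{negligible} if there is a $j_0\ge0$ such that
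\begin{equation}
\lambda(F)=0\quad\text{whenever }F\in t^{j_0}A_d\text{ and }\deg\sigma(F)<-1.
\label{negl}
\end{equation}
The negligible maps form a subspace. Since all the spaces are finite-dimensional, one $j_0$ serves for all negligible maps and all $b\in\cB$; we fix it.

Let $\lambda_{b,1},\dots,\lambda_{b,r_b}$ be a basis of a complement to the negligible subspace. Extend it by a basis of that subspace and pass to the dual basis of $U_d$. This gives non-zero real numbers $\omega_{b,i}$ such that
\begin{equation}
\Lambda_d(F)=\sum_{i=1}^{r_b}\omega_{b,i}\lambda_{b,i}(F)
\quad\text{for all $F$ as in \eqref{negl}}.
\label{components}
\end{equation}
We have $r_b\ge1$. Indeed, by linear algebra there is a non-zero $h\in A_1$ with $\deg\sigma(h)<-j_0-1$. The function $h(t)$ is not identically zero, by (S). Then $F=t^{j_0}h^2X^{d-2}$ is as in \eqref{negl}, and $\Lambda_d(F)>0$. Put
\[
R=\sum_{b\in\cB}(b+1),\qquad R'=\sum_{b\in\cB}r_b(b+1),\qquad \mu=a+1+R'.
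\]
By \eqref{Ud} and our assumption, $R\le R'\le a$.

Let $L$ be a large integer. From here on, the meaning of `large' and the constants implied by $O(\,\cdot\,)$ may depend on all the data fixed so far, whereas $C$ remains absolute. Let $e$ be the largest integer such that
\begin{equation}
(a+1)e<R'L-\mu^2.
\label{e}
\end{equation}
Then $0\le e\le L$. The elements $t^iM/i!$, where $0\le i\le e$ and $M\in A_a$ is a monomial, span a lattice. We declare them to be orthonormal. Any $f$ in this lattice can be written as
\[
f=\sum_{l=0}^af_l\,\xi^{a-l}\eta^l,\qquad f_l\in t^L\Q[[t^{-1}]],
\]
and $\sigma(f)=t^{-a/2}f_0$. Let $\cN$ be the sublattice defined by
\begin{equation}
\deg f_0\le-L-2.
\label{decay}
\end{equation}
This amounts to $2L+2$ linear conditions, so the rank $n$ of $\cN$ satisfies
\begin{equation}
(R'-2)L-O(1)\le n\le(a+1)(L+1).
\label{rank}
\end{equation}

The columns of our matrix correspond to a basis of $\cN$. To describe the rows, call $g=t^jM'/j!$ a \emph{multiplier of order $b$} if $b\in\cB$, $0\le j\le L$ and $M'\in A_b$ is a monomial. There are $R(L+1)$ multipliers. The \emph{rows} are the $R'(L+1)$ linear forms
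\begin{equation}
f\mapsto\lambda_{b,i}(fg),\qquad\text{where $g$ is a multiplier of order $b$ and }1\le i\le r_b.
\label{rows}
\end{equation}
If $j\ge j_0$, then \eqref{components} and \eqref{decay} show that one combination of the rows belonging to $g$ is a convergent integral:
\begin{equation}
\sum_{i=1}^{r_b}\omega_{b,i}\lambda_{b,i}(fg)=\int_0^\infty f(t)g(t)\,\d t
\qquad\text{for }f\in\cN\otimes\R.
\label{analytic}
\end{equation}

\section{Non-vanishing}
\label{sec:zero}

In this section we prove the following.

\smallskip\noindent
\textbf{(A)} \emph{No non-zero $f\in\cN$ is annihilated by all the rows \eqref{rows}.}

\smallskip\noindent
The argument is a version of Shidlovskii's lemma \cite{Sh89} for several solutions at once, in the manner of Bertrand and Beukers \cite{BB85}.

Let $\cR=\K[\log t]$, with $\theta\log t=1$. We embed $\Q(t)$ in $\cR$ by expanding at infinity. The degree of an element of $\cR$ is the largest degree of its coefficients. The operator $\theta$ does not increase the degree, and its kernel on $\cR$ is $\Q$.

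To a map $\lambda\colon A_d\to\Q$ satisfying \eqref{stokes} with $c\in\Q$ we attach the formal Stieltjes transform
\[
S_\lambda(F)=\sum_{j\ge0}\lambda(t^jF)\,t^{-j-1}+c\,\sigma(F)\log t\in\cR.
\]
By \eqref{stokes} we have $\lambda(t^j\theta F)=-(j+1)\lambda(t^jF)+c\res\sigma(t^jF)$. It follows that
\[
tS_\lambda(F)-S_\lambda(tF)=\lambda(F),
\qquad
\theta S_\lambda(F)-S_\lambda(\theta F)=c\,\sigma(F)_{\ge0}.
\]
The right-hand sides are polynomials in $t$ (recall that $c=0$ for odd $d$). So \emph{$S_\lambda$ commutes with $t$ and $\theta$ modulo $\Q[t]$}.

We first give a criterion for a map $\lambda=\phi\circ\Lambda_d$, with $d=a+b$, to be negligible. \emph{Suppose there is a $\Q(t)$-bilinear map $\Psi\colon(A_a\otimes\Q(t))\times(A_b\otimes\Q(t))\to\cR$ such that
\begin{equation}
\theta\Psi(f,g)=\Psi(\theta f,g)+\Psi(f,\theta g),
\qquad
\Psi(f,g)-S_\lambda(fg)\in\Q(t)
\label{split}
\end{equation}
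for all $f\in A_a$ and $g\in A_b$. Then $\lambda$ is negligible.}

To see this, extend $\Psi$ bilinearly over $\K$. By \eqref{diag}, the element $y=\Psi(\xi^{a-l}\eta^l,\xi^{b-l'}\eta^{l'})$ satisfies $\theta y=-\bigl(2(l+l')t+\frac d2\bigr)y$. If $l+l'>0$, comparison of degrees gives $y=0$. If $l=l'=0$, then $y=c't^{-d/2}$ with $c'\in\Q$. Therefore $\Psi(f,g)=c'\sigma(fg)$. The products $fg$ span $A_d$, so
\[
P(F)=S_\lambda(F)-c'\sigma(F)\in\Q(t)\qquad\text{for all }F\in A_d.
\]
The map $P$ commutes with $t$ and $\theta$ modulo $\Q[t]$. As $A_d$ is finitely generated over $\Q[t]$, the functions $P(F)$ have a common denominator. But $\theta$ raises the order of a pole at any point of $\mathbb C\setminus\{0\}$, so there are no such poles. Thus $P(A_d)\subset t^{-j}\Q[t]$ for some $j\ge0$. The vanishing of the coefficient of $t^{-j-1}$ in $P(F)$ now reads $\lambda(t^jF)=c'\res\sigma(t^jF)$. Hence $\lambda$ is negligible.

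Next we assemble the transforms $S_{b,i}=S_{\lambda_{b,i}}$ into one module. Let $\cE$ consist of all tuples $v=(f,(\psi_{b,i}))$, where $f\in A_a$ and each $\psi_{b,i}\colon A_b\to\cR$ is a $\Q[t]$-linear map with
\[
\psi_{b,i}(g)\equiv S_{b,i}(fg)\pmod{\Q[t]}\qquad\text{for all }g\in A_b.
\]
This is a $\Q[t]$-module, and $\theta$ acts on it by $f\mapsto\theta f$ and $\psi\mapsto\theta\circ\psi-\psi\circ\theta$. Every $f\in A_a$ has a lift $v_f\in\cE$, defined by $\psi_{b,i}(M')=S_{b,i}(fM')$ on monomials $M'$. So there is an exact sequence
\[
0\to\bigoplus_{b\in\cB}(A_b^\vee)^{r_b}\to\cE\to A_a\to0,
\qquad A_b^\vee=\operatorname{Hom}_{\Q[t]}(A_b,\Q[t]).
\]
By the \emph{coordinates} of $v$ we mean the $a+1$ coefficients of $f$ together with the $R'$ values $\psi_{b,i}(M')$. The lifts of the monomials of $A_a$ and the dual bases of the $A_b^\vee$ form a basis of $\cE$ whose coordinate matrix is unitriangular. Hence the determinant of the coordinates of any $\mu$ elements of $\cE$ lies in $\Q[t]$, and it is non-zero if the elements are linearly independent.

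\emph{If $f\ne0$, then $v_f,\theta v_f,\dots,\theta^{\mu-1}v_f$ are linearly independent over $\Q(t)$.} Otherwise they span a proper differential submodule $\cF$ of $\cE\otimes\Q(t)$. By (S) it maps onto $A_a\otimes\Q(t)$, so it meets $\bigoplus_b(A_b^\vee)^{r_b}\otimes\Q(t)$ in a proper submodule. The modules $A_b^\vee\otimes\Q(t)$ are simple, have different ranks, and have only scalar endomorphisms. So there are $b\in\cB$ and rational numbers $c_1,\dots,c_{r_b}$, not all zero, such that $\sum_ic_i\psi_{b,i}=0$ on this intersection. For $(f',(\psi'_{b,i}))\in\cF$ the expression
\[
\Psi(f',g)=\sum_ic_i\psi'_{b,i}(g)
\]
then depends only on $f'$ and $g$, and it satisfies \eqref{split} with $\lambda=\sum_ic_i\lambda_{b,i}$. This makes $\lambda$ negligible, contrary to the choice of the $\lambda_{b,i}$.

Finally, suppose that $0\ne f\in\cN$ is annihilated by all the rows. Together with \eqref{decay} this gives $\deg S_{b,i}(fM')\le-L-2$ for all $b$, $i$ and $M'$. Each application of $\theta$ raises by at most $1$ the largest degree among the first $a+1$ coordinates, and likewise among the last $R'$ coordinates. The determinant of $v_f,\theta v_f,\dots,\theta^{\mu-1}v_f$ is therefore a non-zero polynomial of degree at most
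\[
(a+1)(e+\mu)+R'(\mu-L)=(a+1)e-R'L+\mu^2.
\]
This number is negative by \eqref{e}, a contradiction. This proves (A).

\section{Denominators}
\label{sec:denom}

Let $\lambda=\lambda_{b,i}$, let $g$ be a multiplier of order $b$, and put $d=a+b\le2a$. We split the corresponding row into $a+1$ pieces:
\begin{equation}
\lambda(fg)=\sum_{l=0}^a\lambda^{[l]}(f,g),
\qquad
\lambda^{[l]}(f,g)=\lambda\bigl((f_l\,\xi^{a-l}\eta^l g)_{\ge0}\bigr).
\label{pieces}
\end{equation}
Since $g$ has degree at most $L$ in $t$, the $l$-th piece depends on $f$ only through the coefficients of $t^{-L},\dots,t^L$ in $f_l$. Thus \emph{the $l$-th pieces of all the rows lie in one space of linear forms of dimension at most $2L+1$}.

Take $f=t^kM/k!$ and $g=t^jM'/j!$ with $0\le k,j\le L$. By \eqref{XYxi} we have $M=\sum_lM_l\,\xi^{a-l}\eta^l$, where $M_l$ is an integer combination of products of $a$ of the series $u_\nu,\bar u_\nu$; similarly for $M'$. Then
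\begin{equation}
\lambda^{[l]}(f,g)=\frac1{k!\,j!}\sum_{l'=0}^b\sum_{s=0}^{k+j}\bigl([t^{-s}]M_lM'_{l'}\bigr)\,m_{l+l'}(k+j-s).
\label{entry}
\end{equation}
Each $z_{l+l'}(s')$ is a fixed rational combination of coefficients of $t^{-s'}$ in products of $d$ such series. Insert \eqref{ml}, \eqref{m0} and (U) into \eqref{entry}. We obtain a sum of $L^{O(1)}$ terms
\begin{equation}
\gamma\cdot\frac wq\cdot\frac{n_1!\dotsb n_r!}{k!\,j!},
\qquad r\le2d+1,\quad n_1+\dots+n_r\in\{k+j,\,k+j+1\}.
\label{term}
\end{equation}
Here $\gamma$ belongs to a finite set of rationals independent of $L$, and $w\in32^{-2L-1}\Z$ with $|w|\le2^{4L+d}$. The integer $q$ divides $(2(l+l'))^{2L+1}$ if $l+l'\ge1$, and $0<|q|\le4L+2$ if $l+l'=0$. The one value $m_0(\frac d2-1)$ not covered by \eqref{m0} fits this pattern when written as $\gamma\cdot(\frac d2-1)!$.

The last factor in \eqref{term} is an integer not exceeding $(2L+1)4^L$, divided by a multinomial coefficient. A multinomial coefficient with at most $r$ parts and total at most $N$ has $p$-adic valuation at most $\sum_{s\ge1}\min\{r,\lfloor N/p^s\rfloor\}$. So the logarithm of the least common multiple of all such coefficients is at most
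\[
\sum_{j=1}^r\psi(N/j)\le2N(1+\log r),
\]
where $\psi(x)\le2x$ is Chebyshev's function. We use this with $r=4a+1$ and $N=2L+1$. We conclude that for large $L$ there is a positive integer $N_L\le a^{CL}$, the same for all rows, such that
\begin{equation}
N_LQ_l\,\lambda^{[l]}(f,g)\in\Z\quad\text{for all }f\in\cN,
\qquad\text{where }Q_l=\prod_{s=\max\{l,1\}}^{l+\beta}s^{2L+1}.
\label{incl}
\end{equation}
The same description \eqref{term} shows that
\begin{equation}
\text{every row has norm at most $a^{CL}$ on }\cN\otimes\R.
\label{rownorm}
\end{equation}

Now choose any $n$ rows, and let $\cD$ be their determinant on a $\Z$-basis of $\cN$. Expand $\cD$ by multilinearity according to \eqref{pieces}. A term vanishes if some index $l$ is used in more than $2L+1$ rows. By \eqref{incl},
\[
N_L^n\prod_{l=0}^aQ_l^{2L+1}\cdot\cD\in\Z.
\]
Since $\log Q_l\le(\beta+1)(2L+1)\log(2a)$, we obtain:

\smallskip\noindent
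\textbf{(B)} \emph{If $\cD\ne0$ and $L$ is large, then $\log|\cD|\ge-Ca\beta L^2\log a$.}

\smallskip
The covolume of $\cN$ is estimated in the same way. Condition \eqref{decay} says that $[t^s]f_0=0$ for $-L-1\le s\le L$. Multiply this equation by $s!$ if $s\ge0$, and divide it by $|s|!$ if $s<0$. By (U), its coefficient at $t^kM/k!$ is then a sum of $L^{O(1)}$ terms
\[
w\,\frac{n_1!\dotsb n_a!\,s!}{k!}\quad\text{or}\quad w\,\frac{n_1!\dotsb n_a!}{k!\,|s|!},
\qquad n_1+\dots+n_a=k-s,
\]
with $w$ as in (U). After clearing denominators as above, we have $2L+2$ integer equations of norm at most $a^{CL}$. The lattice of integer solutions of such a system has covolume at most the product of the norms of the non-zero equations. Hence
\begin{equation}
\operatorname{covol}\cN\le a^{CL^2}.
\label{covol}
\end{equation}

\begin{remark}
Clearing the denominators entry by entry would introduce a factor $\operatorname{lcm}(1,\dots,a)^{2L+1}$ in every row, and would give only $-Ca^2L^2$ in (B). That is too weak for our purpose. Rank restrictions of a related kind are used by Lai \cite{La26} to bound the denominators of Hankel determinants.
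\end{remark}

\section{Approximating the integrals}
\label{sec:approx}

The linear forms \eqref{analytic} are close to a space of small dimension, however many orders $b$ are involved. More precisely, there is an absolute constant $C_1\ge1$ with the following property.

\smallskip\noindent
\textbf{(C)} \emph{Let $L$ be large and let $\kappa$ be an integer with $L\le\kappa\le aL$. There is a space $\cW$ of linear forms on $\cN\otimes\R$, with $\dim\cW\le C_1\kappa\log a$, such that for every multiplier $g$ the form $f\mapsto\int_0^\infty f(t)g(t)\,\d t$ lies within distance $a^{CL}2^{-\kappa}$ of~$\cW$.}

\smallskip
Let $f\in\cN\otimes\R$ have norm $1$, and let $g=t^jM'/j!$ be a multiplier of order $b$. We approximate $g(t)$ separately on $[0,\kappa]$ and on $[\kappa,\infty)$. We use repeatedly that $x^j/j!\le x^L/L!$ when $j\le L\le x$.

Put $\tau=L/a$. Cover $[0,\kappa]$ by $[0,\tau]$ and at most $1+2\log_2a$ intervals $[x,2x]$ with $\tau\le x\le\kappa$. By \eqref{XYbound}, on the disc $|t|\le2\tau$ we have $|g(t)|\le e^{2\tau+4b\tau}\le e^{6L}$. On the disc $|t-\frac32x|\le x$ we have $|g(t)|\le(3\kappa)^L/L!\le a^{CL}$. In each case the interval lies in the concentric disc of half the radius. By Cauchy's estimates, the Taylor polynomial of degree less than $\kappa$ approximates $g(t)$ on that interval with error at most $a^{CL}2^{-\kappa}$. Since also $|f(t)|\le a^{CL}$ on $[0,\kappa]$, the total error in $\int_0^\kappa fg$ is at most $a^{CL}2^{-\kappa}$.

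For $t\ge\kappa$ we replace $M'(t)$ by the first $\kappa$ terms of its asymptotic expansion. This replaces $g(t)$ by a combination of powers $t^\alpha$ with $\alpha\in\frac12\Z\cap[-\kappa-a,L]$. By \eqref{remainder} and $\kappa!\le3(\kappa/2)^\kappa$, the error is at most
\[
L^{O(1)}\,2^{-\kappa}\,\frac{t^L}{L!}.
\]
To bound $f(t)$ in this range, apply \eqref{remainder} to each basis element $t^kM/k!$ with $N=k+L+2$. The partial sums cancel by \eqref{decay}, and we are left with
\[
|f(t)|\le L^{O(1)}\max_{k\le L}\frac{(k+L+2)!}{k!}\,t^{-L-2}\le L^{O(1)}\,4^L\,\frac{L!}{t^{L+2}}.
\]
So all the integrals converge, and the error in $\int_\kappa^\infty fg$ is at most $L^{O(1)}4^L2^{-\kappa}$.

The approximating functions for all the multipliers lie in one space, of dimension at most
\[
\kappa(2+2\log_2a)+2(L+\kappa+a)+1\le C_1\kappa\log a.
\]
Integration against the elements of this space defines $\cW$. This proves (C).

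\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

We first establish \eqref{key}. We may assume that $R\ge8C_1\log a$, since otherwise its conclusion holds for any $C_0\ge8C_1$.

By (A) we can choose $n$ rows whose determinant $\cD$ is non-zero. By \eqref{rank}, at most $2L+O(1)$ rows are left out. Hence there are at least $(R-2)L-O(1)$ multipliers $t^jM'/j!$ with $j\ge j_0$ all of whose rows have been chosen. For large $L$ we select $k=\lceil RL/2\rceil$ of them. For each selected multiplier, replace its row with $i=1$ by the combination \eqref{analytic}. This multiplies the determinant by a product of $k$ of the numbers $\omega_{b,1}$, so it changes $\log|\cD|$ by $O(L)$. Then pass from the $\Z$-basis of $\cN$ to an orthonormal basis of $\cN\otimes\R$. This divides the absolute value of the determinant by $\operatorname{covol}\cN$.

Apply (C) with
\[
\kappa=\biggl\lfloor\frac k{2C_1\log a}\biggr\rfloor,
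\qquad\text{so that}\quad
L\le\frac{RL}{8C_1\log a}\le\kappa\le aL
\quad\text{and}\quad\dim\cW\le\frac k2.
\]
Write each of the $k$ new rows as an element of $\cW$ plus an error, and expand the determinant into $2^k$ terms. A non-zero term contains at least $k/2$ error rows. By \eqref{rownorm}, \eqref{covol} and Hadamard's inequality,
\[
|\cD|\le e^{O(L)}\,a^{CL^2}\,a^{CLn}\,2^{-\kappa k/2}.
\]
In view of \eqref{rank}, this gives
\[
\log|\cD|\le CaL^2\log a-\frac{R^2L^2\log2}{32\,C_1\log a}
\]
for large $L$. Comparison with (B) yields $R^2\le Ca\beta(\log a)^2$, which is \eqref{key}.

Now let $D\ge3$ and $\Delta\ge1$. Call $d\in[D,2D]$ \emph{exceptional} if $\delta(d)\le\Delta$. Put
\[
K=800C_0^2,\qquad \ell=\Delta(\log D)^2,\qquad m=\lceil K\ell\rceil\le2K\ell,
\qquad h=\biggl\lfloor\frac D{24K\Delta\ell}\biggr\rfloor.
\]
If $h=0$, then $[D,2D]$ contains fewer than $48K\Delta\ell$ integers, and there is nothing to prove. So assume $h\ge1$. Then $D/h\le48K\Delta\ell$.

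Cover the integers of $[D,2D]$ by at most $D/h+1$ blocks $\{s,\dots,s+h-1\}$ with $s\in[D,2D]$. Suppose that one block contains $m$ exceptional numbers. Take $a=s-h\in[D/2,2D]$ and $\beta=2h\le a$, and write these $m$ numbers as $a+b$ with $b\in\cB\subset\{h,\dots,2h-1\}$. Then
\[
\sum_{b\in\cB}\bigl(\delta(a+b)+1\bigr)(b+1)\le4\Delta mh\le\frac D3\le a.
\]
So \eqref{key} applies and gives $mh\le4C_0\sqrt{Dh}\,\log D$. Hence
\[
K\ell\le m\le4C_0\sqrt{48K\Delta\ell}\,\log D=4C_0\sqrt{48K}\,\ell.
\]
This means $K\le768C_0^2$, which is false. Every block therefore contains fewer than $m$ exceptional numbers, and their total number is at most
\[
m\Bigl(\frac Dh+1\Bigr)\le98K^2\Delta^3(\log D)^4.
\]

For the remaining assertions, take $\Delta=\max\{1,(2D)^{1/3}/(\log D)^2\}$ and $\Delta=1$ respectively, and sum over dyadic intervals. This completes the proof of Theorem~\ref{th:main}.

\section{Comments on what is left}
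\label{sec:final}

The inequality \eqref{key} also locates good dimensions in every short interval. For large $a$, take
\[
\beta=\bigl\lceil(3C_0)^{2/3}a^{1/3}(\log a)^{2/3}\bigr\rceil,
\qquad\cB=\{1,\dots,\beta\}.
\]
Then $\beta^2/2\le\sum_{b\in\cB}(b+1)\le2\beta^2$, so the conclusion of \eqref{key} fails. Its hypothesis must fail too. Hence some $d$ with $a<d\le a+\beta$ satisfies
\[
\delta(d)+1>\frac a{2\beta^2}\ge\frac{a^{1/3}}{C(\log a)^{4/3}}.
\]

The method does not reach a prescribed dimension. If $\cB$ has one element, the conclusion of \eqref{key} is trivially true, so the use of several lattices is essential. We have therefore not excluded a very sparse infinite set of odd $d$ for which $G_d$ takes only rational values. The case $d=3$ and the known reduction for $d=4$ suggest that $\delta(d)=d$ for every $d\ge3$, which is far beyond the exponent $\frac13$ obtained here.

Our argument also sees only the dimension of $V_d$. The rationality of P\'olya's return probability $1-1/G_d(\boldsymbol 0)$ would be a single extra relation among the $d+1$ values on the cube, and the determinant above cannot detect it.

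\begin{thebibliography}{99}

\bibitem{BR01}
K.~Ball and T.~Rivoal,
Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs,
\emph{Invent. Math.} \textbf{146} (2001), 193--207.

\bibitem{BB85}
D.~Bertrand and F.~Beukers,
\'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{18} (1985), 181--192.

\bibitem{Br26}
F.~Brown,
Mellin transforms, transfinite diameter and rational approximations of integrals,
preprint \texttt{arXiv:2604.20741} (2026).

\bibitem{Ch84}
G.\,V.~Chudnovsky,
\emph{Contributions to the theory of transcendental numbers},
Math. Surveys Monogr. \textbf{19} (Amer. Math. Soc., Providence, RI, 1984).

\bibitem{Fa26}
A.~Fauzan,
$\zeta(5)$ is irrational,
preprint (17 September 2026).

\bibitem{Fi26}
S.~Fischler,
Linear independence of odd zeta values using Siegel's lemma,
\texttt{arXiv:2109.10136}.

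\bibitem{FLSZ26}
S.~Fischler, L.~Lai, J.~Sprang and W.~Zudilin,
Many more odd zeta values are irrational,
preprint \texttt{arXiv:2611.16156} (2026).

\bibitem{Ga26}
R.\,E.~Gaunt,
On P\'olya's 4D random walk constant,
preprint \texttt{arXiv:2608.21816} (2026).

\bibitem{GNP24}
R.\,E.~Gaunt, S.~Nadarajah and T.\,K.~Pog\'any,
On P\'olya's random walk constants,
\emph{Proc. Amer. Math. Soc.} \textbf{152} (2024), 3593--3597.

\bibitem{GB00}
M.\,L.~Glasser and J.~Boersma,
Exact values for the cubic lattice Green functions,
\emph{J. Phys. A} \textbf{33} (2000), 5017--5023.

\bibitem{Ko68}
E.\,R.~Kolchin,
Algebraic groups and algebraic dependence,
\emph{Amer. J. Math.} \textbf{90} (1968), 1151--1164.

\bibitem{La26}
L.~Lai,
The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$,
preprint \texttt{arXiv:2610.06838} (2026).

\bibitem{Li26}
J.~Li,
Dimension and irrationality in Chowla--Milnor spaces,
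preprint \texttt{arXiv:2612.44802} (2026).

\bibitem{LW95}
M.~L\"uscher and P.~Weisz,
Coordinate space methods for the evaluation of Feynman diagrams in lattice field theories,
\emph{Nuclear Phys. B} \textbf{445} (1995), 429--450.

\bibitem{MW40}
W.\,H.~McCrea and F.\,J.\,W.~Whipple,
Random paths in two and three dimensions,
\emph{Proc. Roy. Soc. Edinburgh} \textbf{60} (1940), 281--298.

\bibitem{Mo56}
E.\,W.~Montroll,
Random walks in multidimensional spaces, especially on periodic lattices,
\emph{J. Soc. Indust. Appl. Math.} \textbf{4} (1956), 241--260.

\bibitem{DLMF}
F.\,W.\,J.~Olver et al. (eds.),
\emph{NIST Digital Library of Mathematical Functions}.

\bibitem{OA26}
OpenAI,
Monodromy and algebraic relations among periods,
preprint (11 December 2026), as cited in \texttt{arXiv:2612.21001}.

\bibitem{Po21}
G.~P\'olya,
\"Uber eine Aufgabe der Wahrscheinlichkeitsrechnung betreffend die Irrfahrt im Stra{\ss}ennetz,
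\emph{Math. Ann.} \textbf{84} (1921), 149--160.

\bibitem{Sh89}
A.\,B.~Shidlovskii,
\emph{Transcendental numbers},
de Gruyter Stud. Math. \textbf{12} (de Gruyter, Berlin, 1989).

\bibitem{Wa39}
G.\,N.~Watson,
Three triple integrals,
\emph{Quart. J. Math.} \textbf{10} (1939), 266--276.

\bibitem{Zc11}
I.\,J.~Zucker,
70+ years of the Watson integrals,
\emph{J. Stat. Phys.} \textbf{145} (2011), 591--612.

\bibitem{Zu17}
W.~Zudilin,
A determinantal approach to irrationality,
\emph{Constr. Approx.} \textbf{45} (2017), 301--310.

\end{thebibliography}

\end{document}
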